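\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Elem}{E}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Lie algebras of $\mathsf{BC}_2$-graded groups and Tits quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every stable $\mathsf{BC}_2$- or $\mathsf B_2$-graded group with uniquely $6$-divisible root subgroups comes from a unique root graded Lie algebra. No simplicity or finiteness is assumed. The result applies to all sharp $9$-plump Tits quadrangles of characteristic not $2$ or $3$, and the dagger-sharp ones come from simple Lie algebras. We also prove the square formula for Weyl elements of such abstract groups.
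\end{abstract}

\section{Introduction}

In this paper the indices $i$, $j$ of root subgroups are taken modulo $8$. A \textit{quadrangular grading} of a group $G$ is a family of non-trivial subgroups $U_i$ such that
\begin{itemize}
\item $[U_i, U_j] \leq U_{i+1} \cdots U_{j-1}$ for $1 \leq j - i \leq 3$, in particular, $U_i$ and $U_{i+1}$ commute;
\item the product maps $U_i \times U_{i+1} \times U_{i+2} \times U_{i+3} \to G$ are injective;
\item for every $i$ there is an \textit{$i$-Weyl element}, i.e. an element $w = v g v'$ with $g \in U_i$ and $v, v' \in U_{i+4}$ such that $\up w{U_j} = U_{2i+4-j}$ for all $j$.
\end{itemize}
The middle factors $g$ of Weyl elements are called \textit{invertible}. A Weyl element is \textit{long} if its three factors centralize $U_{i \pm 2}$. Every group graded by one of the crystallographic root systems $\mathsf B_2$, $\mathsf{BC}_2$ has a quadrangular grading with long Weyl elements, namely, the Weyl elements of long roots. We write $H$ for the intersection of the normalizers of all $U_i$ and $\Elem(G)$ for the subgroup generated by all $U_i$.

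The grading is \textit{$k$-stable} if for all $i$ and $g_1, \ldots, g_k \in U_i$ there is $g \in U_i$ such that all $g_s g$ are invertible. It satisfies the \textit{Gauss condition} if $\langle U_i, U_{i+4} \rangle \subseteq U_i U_{i+4} U_i H$ for all $i$.

There are two main sources of examples. The first one consists of isotropic reductive groups of relative type $\mathsf B_2$ or $\mathsf{BC}_2$. Their invertible elements form open subschemes with non-empty fibers \cite[theorem 5]{weyl}, so they are stable over local rings with infinite residue fields. The second one consists of the \textit{Tits quadrangles} of M\"uhlherr and Weiss \cite{mw-graded, mw-polygons}, a common generalization of Moufang quadrangles and of various geometries attached to spherical buildings. The root groups of a Tits quadrangle form a quadrangular grading of its automorphism group, and they determine the quadrangle. The Gauss condition holds because any two neighbors of a vertex have a common opposite. A quadrangle is \textit{$k$-plump} if the same is true for any $k$ neighbors, so a $9$-plump quadrangle gives an $8$-stable grading.

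Root graded groups of rank at least $3$ are coordinatized in \cite{root-graded, wiedemann}. In rank $2$ the known results need some stability. Triangles lead to alternative rings \cite{faulkner, mw-triangles}, and a large class of hexagons leads to cubic Jordan algebras \cite{mw-graded, mw-polygons}. Moufang quadrangles are classified in \cite{tits-weiss}. For Tits quadrangles there are characterizations of the orthogonal \cite{mw-orthogonal} and the exceptional \cite{mw-exceptional} families under additional assumptions, but to our knowledge no general coordinatization has appeared. The passage in the other direction, from graded Lie algebras to root graded groups, is well developed, see e.g. \cite{dm-smet, dm-wiedemann}.

We solve the coordinatization problem for stable groups of types $\mathsf B_2$ and $\mathsf{BC}_2$ away from the primes $2$ and $3$. Let $G$ have an $8$-stable quadrangular grading with a long Weyl element and uniquely $6$-divisible root subgroups. Our main theorem \ref{main} says that these subgroups and all their commutator relations come from a unique $\mathsf{BC}_2$-graded Lie algebra $L$ over $\mathbb Z[1/6]$ with trivial center. Conversely, every such Lie algebra gives a graded group $\Elem(L)$. Under the Gauss condition
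\[
\Elem(G) / \Cent(\Elem(G)) \cong \Elem(L)
\]
by theorem \ref{elementary}. Lie algebras of this type are the subject of \cite{abg}, where they are described in characteristic $0$ by structurable and $J$-ternary algebras.

A \textit{sharp} Tits quadrangle always has a long Weyl element, so these results apply to it. For \textit{dagger-sharp} quadrangles the Lie algebra is simple, and in characteristic $0$ or at least $11$ we get an explicit list from Zelmanov's theorem \cite{zelmanov}, see theorem \ref{sharp}. This includes the Moufang quadrangles of such characteristics, and the proof does not use their classification. Finally, theorem \ref{squares} gives the square formula for abstract groups, without any stability. Such a formula is proved in \cite{weyl} for isotropic reductive groups and in \cite{wiedemann} for rank at least $3$.

The Lazard correspondence provides the brackets between root spaces that are not opposite. The difficulty is to construct the remaining brackets and to prove the Jacobi identity for roots that do not lie in a half-plane. We extract the required identities from Weyl elements in a form free of inverses, and then extend them from invertible elements to all elements, as is customary in Jordan theory. The method does not cover characteristics $2$ and $3$, nor the non-sharp quadrangles without long Weyl elements.

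\section{Unipotent subgroups}

We use the notation $\up gh = g h g^{-1}$ and $[g, h] = g h g^{-1} h^{-1}$. For $0 \leq j - i \leq 3$ the product $U_{[i,j]} = U_i \cdots U_j$ is a subgroup. Both $U_i$ and $U_{i+4}$ normalize $U_{[i+1,i+3]}$ and $U_{[i+5,i+7]}$. Let $C_i \leq U_i$ be the centralizer of $U_{i-2} \cup U_{i+2}$ in $U_i$. The axioms are invariant under rotations and reflections of the indices, so we state the first lemma for one choice of them.

\begin{lemma} \label{basic}
Let $G$ be a group with a quadrangular grading.
\begin{enumerate}
\item If $w = v g v'$ is a $0$-Weyl element and $u \in U_3$, then $\up wu$ is the $U_1$-component of $\up gu \in U_{[1,3]}$. Consequently, $U_0 \leq \langle U_7, U_1, U_2 \rangle$.
\item No non-trivial element of $U_0$ centralizes $U_3$.
\item We have $[U_0, U_0] \leq C_0 \leq \Cent(U_0)$. The groups $U_{[1,3]}$ and $U_{[0,3]}$ are nilpotent of class at most $2$ and $4$ respectively.
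\end{enumerate}
\end{lemma}
\begin{proof}
The element $v'$ centralizes $u$, so $\up gu = \up{v^{-1}}{(\up wu)} \in \up wu\, U_2 U_3$. Thus $U_1 = \up w{U_3} \leq \langle U_0, U_2, U_3 \rangle$, and the first claim follows by shifting the indices. An element of $U_0$ centralizing $U_3$ commutes with every $3$-Weyl element, so it lies in $U_0 \cap U_2 = 1$.

For $x \in U_0$ and $y \in U_2$ the commutator $[x, y]$ lies in the center of $U_1$, and it is multiplicative in $x$. Hence $[U_0, U_0]$ centralizes $U_2$ and, similarly, $U_6$. The group $C_0$ centralizes $U_7$, $U_1$, $U_2$, so it is central in $U_0$. It follows that the subgroups $[U_1, U_3]$ and $[U_j, U_j]$ for $1 \leq j \leq 3$ are central in $U_{[1,3]}$. Finally, $U_{[0,3]}$ is the product of the normal subgroups $U_{[0,2]}$ and $U_{[1,3]}$, and Fitting's theorem applies.
\end{proof}

From now until the end of \S \ref{sec-elementary} we assume that all $U_i$ are uniquely $6$-divisible and that there is a long $0$-Weyl element. The nilpotent groups $U_{[i,j]}$ are generated by $6$-divisible subgroups and have no elements of order $2$ or $3$, so they are uniquely $6$-divisible. Recall the \textit{Lazard correspondence} \cite{lazard}: the Baker--Campbell--Hausdorff formula gives an equivalence between uniquely $6$-divisible nilpotent groups of class at most $4$ and nilpotent Lie algebras over $\mathbb Z[1/6]$ of class at most $4$. It turns $U_{[i,j]}$ into a Lie algebra $\fu_{[i,j]} = \fu_i \oplus \ldots \oplus \fu_j$ with
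\[
[\fu_i, \fu_j] \subseteq \fu_{i+1} \oplus \ldots \oplus \fu_{j-1} \quad \text{for } 1 \leq j - i \leq 3.
\]
So on $P = \bigoplus_i \fu_i$ we have a partially defined bracket. Weyl elements and elements of $H$ act on $P$ by conjugation and preserve the bracket; we denote this action by $u \mapsto w u$. An element $\exp(x) \in U_i$ acts on $\fu_j$ for $j \neq i + 4$ by $\exp(\ad x)$.

Let $\Phi = \{ \pm \e_1, \pm \e_2, \pm 2 \e_1, \pm 2 \e_2, \pm \e_1 \pm \e_2 \}$ be the root system $\mathsf{BC}_2$. Its roots are called \textit{ultrashort}, \textit{short}, and \textit{long} in the order of increasing length. We number its rays counterclockwise, so the rays $0, 1, \ldots, 7$ are spanned by
\[
\e_1, \quad \e_1 + \e_2, \quad \e_2, \quad \e_2 - \e_1, \quad -\e_1, \quad -\e_1 - \e_2, \quad -\e_2, \quad \e_1 - \e_2.
\]

\begin{lemma} \label{grading}
There is a decomposition $P = \bigoplus_{\beta \in \Phi} L_\beta$ such that $\fu_i$ is the sum of $L_\beta$ over the $i$-th ray and $[L_\beta, L_\gamma] \subseteq L_{\beta + \gamma}$ whenever the bracket is defined. It is preserved by $H$, and Weyl elements act on it via the corresponding reflections. Moreover,
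\begin{equation} \label{span}
L_{\e_1} = [L_{\e_1 - \e_2}, L_{\e_2}], \quad
L_{2 \e_1} = [L_{\e_1 - \e_2}, L_{\e_1 + \e_2}], \quad
L_{\e_1 + \e_2} = [L_{2 \e_1}, L_{\e_2 - \e_1}].
\end{equation}
Let $w = v g v'$ be a long $0$-Weyl element and $a$ be the $L_{2 \e_1}$-component of $\log g$. Then $w$ acts trivially on $\fu_2 \oplus \fu_6$, it acts by $\ad a$ on $L_{-\e_1 \pm \e_2}$, and $w^2$ acts on $L_\beta$ by $(-1)^{\beta \cdot \e_1}$.
\end{lemma}
\begin{proof}
Put $t = w^2$. Consider the action on $\fu_{[1,3]} / \fu_2 = \fu_1 \oplus \fu_3$. The element $g$ acts by $1 + A$ for some $A \colon \fu_3 \to \fu_1$, and $v$, $v'$ act by $1 + B$, $1 + B'$ for some $B, B' \colon \fu_1 \to \fu_3$. Since $w$ swaps the two summands, $A$ is bijective and
\begin{equation} \label{inverse}
B = B' = -A^{-1}, \quad w|_{\fu_3} = A, \quad w|_{\fu_1} = -A^{-1}.
\end{equation}
So $t$ acts by $-1$ on $\fu_1$, $\fu_3$ and, similarly, on $\fu_5$, $\fu_7$. It is trivial on $\fu_2$ and $\fu_6$. In particular, $\fu_j$ is abelian for odd $j$.

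Let $\exp(n) \in U_7$ be invertible. By lemma \ref{basic} every element of $\fu_0$ is the $\fu_0$-component of $[n, y] + \frac 12 [n, [n, y]]$ for some $y \in \fu_2$. The components of $[\fu_7, \fu_2]$ are inverted by $t$, and $[n, [n, y]]$ lies in $[\fu_7, \fu_1]$, which is fixed by $t$. Hence $t$ is an involution of $\fu_0$. Its $(-1)$-eigenspace $L_{\e_1}$ is spanned by the $\fu_0$-components of $[\fu_7, \fu_2]$ (or, symmetrically, of $[\fu_1, \fu_6]$). Its $1$-eigenspace is $L_{2 \e_1} = [\fu_7, \fu_1]$, and it is central in $\fu_0$. We decompose $\fu_4$ in the same way, and we decompose $\fu_2$, $\fu_6$ using the square $t'$ of a long $2$-Weyl element conjugate to $w$. For short $\beta$ let $L_\beta$ be the corresponding $\fu_j$. All these subspaces are described in terms of the bracket, so they are permuted in the required way.

Now $t$ and $t'$ act on $L_\beta$ by $(-1)^{\beta \cdot \e_1}$ and $(-1)^{\beta \cdot \e_2}$. If $\beta$ and $\gamma$ are linearly independent, then no root strictly between them, other than $\beta + \gamma$, is congruent to $\beta + \gamma$ modulo $2 \mathbb Z^2$. This gives $[L_\beta, L_\gamma] \subseteq L_{\beta + \gamma}$. Also, $[L_{\e_1}, L_{\e_1}] \subseteq L_{2 \e_1}$ because this bracket is fixed by $t$.

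Write $\log g = x + a$ with $x \in L_{\e_1}$. Since $g$ centralizes $U_{\pm 2}$, we have $[x, L_{\pm \e_2}] = 0$, so $w = \ad a$ on $L_{-\e_1 \pm \e_2}$. All equalities (\ref{span}) follow.
\end{proof}

We call the elements $a$ from lemma \ref{grading}, as well as their images under Weyl elements, \textit{regular}. An element $n$ of a short root space is \textit{invertible} if $\exp(n)$ is. From now on the lemmas are stated up to the action of the Weyl group of $\Phi$.

Let $\ell$ be a line spanned by a root and $V_\ell = \bigoplus_{\beta \notin \ell} L_\beta$. By (\ref{span}) the subspace $V_\ell$ generates $P$. For $x \in L_\delta$ with $\delta \in \ell$ we denote the operator $\ad x$ on $V_\ell$ by $\widehat x$. The map $x \mapsto \widehat x$ is injective by lemma \ref{basic}. For elements $n$, $f$ of short root spaces we often write $n u$ instead of $[n, u]$, so $f n u = [f, [n, u]]$.

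\begin{lemma} \label{short}
Let $\alpha = \e_1 - \e_2$, $\ell = \mathbb R \alpha$, and $w = \exp(-f) \exp(n) \exp(-f')$ be a $7$-Weyl element. Then $f = f'$, and for $z \in L_{\e_2} \cup L_{-\e_1}$, $c \in L_{2 \e_2} \cup L_{-2 \e_1}$, $m \in L_{\pm(\e_1 + \e_2)}$ we have
\begin{align*}
w z &= n z, & f n z &= z, & w c &= \tfrac 12 n^2 c, & w(n c) &= -n c, \\
w m &= m - n f m, & n f m &= f n m, & w(f m) &= n m.
\end{align*}
The operator $[\widehat n, \widehat f]$ acts on $L_\beta \subseteq V_\ell$ by $\langle \beta, \alpha^\vee \rangle$.
\end{lemma}
\begin{proof}
The elements $z$ and $c$ are killed by $f'$, so $\exp(\widehat n) u = \exp(\widehat f) w u$ for $u \in \{z, c\}$. Comparing components, we get
\[
w z = n z, \quad f n z = z, \quad w c = \tfrac 12 n^2 c, \quad n c = f w c, \quad f n c = f^2 w c = 2 c.
\]
The element $t$ from the previous proof inverts the short root subgroups. So the conjugate $\exp(-f') \exp(n) \exp(-f)$ of $w^{-1}$ by $t$ is a Weyl element with the same middle factor, and therefore $n c = f' w c$. Thus $f - f'$ commutes with $L_{2 \e_1} = w L_{2 \e_2}$. This space contains a regular element, so $f = f'$.

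Next, $\exp(\widehat n)(m - f m) = \exp(\widehat f) w m$. This gives $n m = \frac 12 n^2 f m = w(f m)$ and $w m = m - n f m$. It follows that $f n m = f w(f m) = n f m$ and $w(n c) = n c - n f n c = -n c$. The last claim is read off from these formulae, because the elements $z$, $n z$, $c$, $m$, $w c$ span $V_\ell$.
\end{proof}

\begin{theorem} \label{squares}
Let $w$ be a long $0$-Weyl element and $\alpha = 2 \e_1$, or let $w$ be any $7$-Weyl element and $\alpha = \e_1 - \e_2$. Then $w^2$ acts on every $L_\beta$ by $(-1)^{\langle \beta, \alpha^\vee \rangle}$.
\end{theorem}
\begin{proof}
The first case is contained in lemma \ref{grading}. In the second case $w^{-1}$ is a Weyl element with the middle factor $\exp(-n)$, so $w^{-1} z = -w z$ and $w^{-1} c = w c$ in the notation of lemma \ref{short}. Also, $w^2 m = w m + n f m = m$. This proves the claim on $V_\ell$, and $V_\ell$ generates $P$.
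\end{proof}

The grading of lemma \ref{grading} may be finer than the one we started with. For example, $\mathrm{Sp}(4, \mathbb Q) \ltimes \mathbb Q^4$ is $\mathsf C_2$-graded if the four weight lines of $\mathbb Q^4$ are included in the long root subgroups. The square formula fails for this grading, and lemma \ref{grading} moves these lines to the ultrashort roots.

\section{Opposite roots}

In this section the grading is also $8$-stable. A map between abelian groups has \textit{degree at most $d$} if all its $(d + 1)$-fold differences vanish.

\begin{lemma} \label{dense}
Let $S$ be the set of invertible elements of a short root space $A$, or the set of $L_{\e_1}$-components of $\log g$ for invertible $g \in U_0$ in $A = L_{\e_1}$. Then every map of degree at most $3$ on $A$ that vanishes on $S$ is zero. Moreover, regular elements span $L_{2 \e_1}$.
\end{lemma}
\begin{proof}
The group $A$ is a homomorphic image of a root subgroup, so any $8$ translates of $S$ have a common element. Given $x \in A$, we can therefore choose $h_1, \ldots, h_4$ one by one in such a way that $x + \sum_{s \in I} h_s \in S$ for all non-empty $I \subseteq \{1, \ldots, 4\}$. The corresponding fourth difference is the value of the map at $x$.

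Take a regular $c \in L_{2 \e_2}$. If $n \in L_{\e_1 - \e_2}$ is invertible, then $\frac 12 n^2 c$ is regular by lemma \ref{short}. By the first claim the span of regular elements contains $n^2 c$ for all $n$, so it contains all $n n' c$. The elements $n' c$ exhaust $L_{\e_1 + \e_2}$, and it remains to apply (\ref{span}).
\end{proof}

\begin{lemma} \label{half-opposite}
For $a \in L_{2 \e_1}$ and $y \in L_{-\e_1}$ there is a unique $[a, y] \in L_{\e_1}$ such that $\widehat{[a, y]} = [\widehat a, \widehat y]$. If $a$ is regular with a long Weyl element $w$, then $[a, y] = w y$.
\end{lemma}
\begin{proof}
By lemma \ref{dense} it suffices to check that $\widehat{w y} = [\widehat a, \widehat y]$ for regular $a$. If $z \in L_{\pm \e_2}$, then $[w y, z] = w [y, z] = [a, [y, z]]$. If $u \in L_{-\e_1 \pm \e_2}$, then $[y, w u]$ is fixed by $w$, so $[y, [a, u]] = [w y, w^2 u] = -[w y, u]$. On the remaining root spaces both operators vanish.
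\end{proof}

Now the bracket $L_\beta \times L_\gamma \to L_{\beta + \gamma}$ is defined whenever $\beta + \gamma \neq 0$.

\begin{lemma} \label{jacobi}
The Jacobi identity holds for elements of $L_\alpha$, $L_\beta$, $L_\gamma$ if $\alpha + \beta$, $\alpha + \gamma$, $\beta + \gamma$, and $\alpha + \beta + \gamma$ are non-zero.
\end{lemma}
\begin{proof}
This is clear if the roots lie in an open half-plane. If two of them lie on opposite rays and the third one is not on their line, this is the definition from lemma \ref{half-opposite}. If all three lie on a line $\ell$, this is the Jacobi identity in $\End(V_\ell)$. Otherwise the three rays divide the plane into the angles $\pi / 2$, $3 \pi / 4$, $3 \pi / 4$, and two cases remain.

Let $a \in L_{2 \e_1}$, $z \in \fu_2$, $m \in L_{-\e_1 - \e_2}$. We need the identity
\begin{equation} \label{first-case}
[a, [z, m]] = [z, [a, m]].
\end{equation}
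For regular $a$ it says that $w [z, m] = [z, w m]$, and it is additive in $a$.

Let $n \in L_{\e_1 - \e_2}$, $m \in L_{\e_1 + \e_2}$, $y \in L_{-\e_1}$. We can assume that $n$ is invertible. Put $a = n m$. By lemma \ref{short} the equality $w [m, y] = [w m, w y]$ means that $n [m, y] = [m - f a, n y]$. A reflected form of (\ref{first-case}) gives $[f a, n y] = -[a, f n y] = -[a, y]$. Hence
\begin{equation} \label{second-case}
[n, [m, y]] = [[n, m], y] + [m, [n, y]]. \qedhere
\end{equation}
\end{proof}

For $x \in L_\alpha$, $y \in L_{-\alpha}$, and $\ell = \mathbb R \alpha$ let $D(x, y) = [\widehat x, \widehat y] \in \End(V_\ell)$. If this operator $D$ normalizes $\widehat L_\delta$ for a root $\delta \in \ell$, then we extend it to $L_\delta$ by the formula $\widehat{D z} = [D, \widehat z]$. By lemma \ref{half-opposite} this is possible for $\delta \neq \pm \alpha$. Thus for all roots $\delta \neq \pm \alpha$, on $\ell$ or not, we have
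\begin{equation} \label{inner}
D(x, y) z = [x, [y, z]] - [y, [x, z]] \quad \text{for } z \in L_\delta.
\end{equation}

\begin{lemma} \label{closure}
If $\alpha$ is short or ultrashort, then $D(x, y)$ normalizes $\widehat L_{\pm \alpha}$. If $\alpha$ is short and $n \in L_\alpha$ is invertible with a Weyl element $w$, then $[\widehat n, [\widehat n, \widehat b]] = 2 \widehat{w b}$ for all $b \in L_{-\alpha}$.
\end{lemma}
\begin{proof}
By symmetry we only consider $\widehat L_\alpha$. Let $w = v g v'$ be a Weyl element for the ray of $\alpha$. Take $b \in L_{-\alpha}$ if $\alpha$ is short and $b \in L_{-2 \alpha}$ if $\alpha$ is ultrashort. In both cases $v'$ centralizes $b$, so
\begin{equation} \label{conjugate}
g\, \widehat b\, g^{-1} = v^{-1}\, \widehat{w b}\, v \quad \text{in } \End(V_\ell).
\end{equation}
We compare the components of degree $\alpha$.

If $\alpha$ is short and $g = \exp(n)$, then we get $[\widehat n, [\widehat n, \widehat b]] = 2 \widehat{w b}$. By lemma \ref{dense} the left hand side lies in $\widehat L_\alpha$ for all $n \in L_\alpha$. Since $L_\alpha$ is abelian, polarization gives $[\widehat n', [\widehat n, \widehat b]] \in \widehat L_\alpha$, as required.

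Let $\alpha = \e_1$, $g = \exp(x + a)$, and $v^{-1} = \exp(y + b')$, where $x$, $y$ are the ultrashort components. Then (\ref{conjugate}) gives
\[
\tfrac 16 (\ad \widehat x)^3\, \widehat b + [\widehat a, [\widehat x, \widehat b]] = [\widehat y, \widehat{w b}].
\]
By lemma \ref{half-opposite} we have $(\ad \widehat x)^3\, \widehat b \in \widehat L_{\e_1}$. By lemma \ref{dense} this holds for all $x \in L_{\e_1}$. The trilinear expression $[\widehat x, [\widehat x', [\widehat x'', \widehat b]]]$ is symmetric modulo $\widehat L_{\e_1}$, again by lemma \ref{half-opposite}, since $[L_{\e_1}, L_{\e_1}] \subseteq L_{2 \e_1}$ and $L_{2 \e_1}$ commutes with $L_{\e_1}$. As $6$ is invertible, this expression lies in $\widehat L_{\e_1}$. For regular $b$ the elements $[x'', b]$ exhaust $L_{-\e_1}$, and the claim follows.
\end{proof}

So $D(x, y)$ is defined on all of $P$, except on $L_{\pm \alpha}$ for long $\alpha$. By a \textit{derivation} of $P$ we mean an endomorphism $D$ preserving all $L_\beta$ such that its \textit{defect}
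\[
\partial(u, v) = D [u, v] - [D u, v] - [u, D v]
\]
vanishes on $L_\beta \times L_\gamma$ for all $\beta + \gamma \neq 0$.

\begin{lemma} \label{derivation}
For every root $\alpha$ the operator $D(x, y)$ extends to a unique derivation of $P$.
\end{lemma}
\begin{proof}
Uniqueness is clear because $V_\ell$ generates $P$. Call a pair $(\beta, \gamma)$ \textit{critical} for $\alpha$ if $\beta, \gamma \notin \ell$ and $\beta + \gamma = \pm \alpha$. On every non-critical pair the defect of $D(x, y)$ vanishes as soon as it is defined. Indeed, if $\beta \in \ell$ or $\gamma \in \ell$, this follows from the definition of the extension. Otherwise apply (\ref{inner}) and then lemma \ref{jacobi} twice, no zero sums of roots appear.

\textit{Short roots.} Take $n \in L_{\e_1 - \e_2}$, $m \in L_{\e_1 + \e_2}$, $b \in L_{-2 \e_1}$ and consider the operator
\[
J = D([n, m], b) + D([m, b], n) + D([b, n], m).
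\]
It is defined on $L_\delta$ for $\delta \neq \pm 2 \e_1$. If $\delta$ is $\pm \e_1$, $\pm \e_2$, or $\pm 2 \e_2$, then $J$ vanishes on $L_\delta$. Indeed, (\ref{inner}) and lemma \ref{jacobi} turn it into the Jacobi sum of the operators $\ad n$, $\ad m$, $\ad b$.

For $n' \in L_{\e_1 - \e_2}$ we have
\[
J n' = Q(n', n) [m, b] - [n m, n' b] - [n' m, n b] - [m, n' n b],
\]
where $Q(n', n) f \in L_{\e_1 - \e_2}$ denotes the element with the operator $[\widehat n', [\widehat n, \widehat f]]$. This expression is symmetric in $n$ and $n'$. We claim that it is zero. By lemma \ref{dense} we can assume that $n = n'$ is invertible, with $w$ and $f$ as in lemma \ref{short}. For every $c \in L_{2 \e_2}$ we have $[c, b] = 0$, so lemma \ref{jacobi} gives
\begin{equation} \label{cb}
[n c, b] + [c, n b] = 0.
\end{equation}
Applying $w$, we get $[n c, w b] + [w c, n b] = 0$. Take $c = f m$, so that $w c = n m$ and $w m = m - n c$. Then
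\[
w [m, b] = [m - n c, w b] = \tfrac 12 [m, n^2 b] + [n m, n b].
\]
By lemma \ref{closure} this means that $J n = 0$. So $J$ vanishes on $L_{\e_1 - \e_2}$ and, by symmetry, on $L_{\e_1 + \e_2}$.

Up to the stabilizer of $\mathbb R (\e_1 - \e_2)$ in the Weyl group, the critical pairs for $\e_1 - \e_2$ are $(\e_1 + \e_2, -2 \e_2)$ and $(\e_1, -\e_2)$. The operator $J$ vanishes on all root spaces involved in these two brackets, and these pairs are not critical for the first and the third summands of $J$. Hence the second summand has zero defect on them. The elements $[m, b]$ span $L_{\e_2 - \e_1}$, so the lemma is proved for short roots.

\textit{Long roots.} Let now $f \in L_{\e_2 - \e_1}$ be arbitrary. We have $D(n, f') f = D(n, f) f'$ for $f' = [m, b]$ because $\widehat f$ and $\widehat f'$ commute, and $D(n, f)$ is a derivation. Therefore
\begin{align*}
D([m, b], n) f &= -[n f m, b] + [f n m, b] + [m, f n b], \\
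D([n, m], b) f &= -[f n m, b], \\
D([b, n], m) f &= -[m, f n b] - [f m, n b].
\end{align*}
The sum is zero by (\ref{cb}) with $c = f m$. So $J$ vanishes on $L_{\e_2 - \e_1}$ and, by symmetry, on $L_{-\e_1 - \e_2}$. It follows that on $V_{\mathbb R \e_1}$ the operator $D([n, m], b)$ coincides with a sum of two derivations. This suffices by (\ref{span}).

\textit{Ultrashort roots.} For $\alpha = \e_1$ the only critical pair up to symmetry is $(\e_1 - \e_2, \e_2)$. Take $n \in L_{\e_1 - \e_2}$, $c \in L_{2 \e_2}$, $y' \in L_{-\e_1}$ and put $m = [c, n]$, $z = [n, y']$. By lemma \ref{jacobi} we have
\[
[m, y'] = [c, z], \qquad [[c, n], z'] + [n, [c, z']] = 0 \quad \text{for all } z' \in L_{-\e_2}.
\]
Apply $D(x, y)$ to (\ref{second-case}) and to the last identity. Only the critical brackets contribute, so
\[
\partial(n, [c, z]) = \partial(m, z), \qquad \partial(m, z) + \partial(n, [c, z]) = 0.
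\]
Thus $\partial(n, [c, z]) = 0$. If $n$ is invertible and $c$ is regular, then the elements $[c, z]$ exhaust $L_{\e_2}$. Invertible elements span $L_{\e_1 - \e_2}$, so $\partial$ vanishes on the critical pair.
\end{proof}

\section{Graded Lie algebras}

By a \textit{$\mathsf{BC}_2$-graded Lie algebra} we mean a Lie algebra $L = L_0 \oplus \bigoplus_{\alpha \in \Phi} L_\alpha$ over $\mathbb Z[1/6]$ such that
\begin{itemize}
\item $[L_\alpha, L_\beta] \subseteq L_{\alpha + \beta}$ and $L_0 = \sum_{\alpha \in \Phi} [L_\alpha, L_{-\alpha}]$;
\item for every short or long root $\alpha$ there are $e_\alpha \in L_\alpha$ and $f_\alpha \in L_{-\alpha}$ such that $h_\alpha = [e_\alpha, f_\alpha]$ acts on each $L_\beta$ by $\langle \beta, \alpha^\vee \rangle$.
\end{itemize}
The ultrashort root spaces are allowed to be zero. As before, $\fu_i$ is the sum of the root spaces over the $i$-th ray. Using $e_\alpha$ and $f_\alpha$, one sees that (\ref{span}) holds in $L$, so each $V_\ell$ generates $L$, and that the maps $x \mapsto \widehat x$ are injective. Let $U_i(L) = \{ \exp(\ad x) \mid x \in \fu_i \}$ and let $\Elem(L)$ be the group generated by these sets.

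\begin{lemma} \label{exponential}
Let $L \neq 0$ be a $\mathsf{BC}_2$-graded Lie algebra. Then $\Elem(L) \leq \Aut(L)$, and the $U_i(L)$ form a quadrangular grading of $\Elem(L)$ with a long $0$-Weyl element. The group $U_{[i,i+3]}(L)$ corresponds to the Lie algebra $\fu_{[i,i+3]}$ under the Lazard correspondence.
\end{lemma}
\begin{proof}
Let $d = \ad x$ for $x \in L_\alpha$, so $d^5 = 0$. By the Leibniz rule the two sides of the equality $\exp(d) [u, v] = [\exp(d) u, \exp(d) v]$ agree in orders at most $4$. If $\alpha$ is short or long, then $d^3 = 0$ and there are no other terms. Let $\alpha = \e_1$. It suffices to consider $u \in L_\beta$ with $\beta \notin \mathbb R \e_1$, because such elements generate $L$. For homogeneous $v$ a term $[d^p u, d^q v]$ with $p + q \geq 5$ can be non-zero only if $q \geq 3$, so the degree of $v$ lies on $\mathbb R \e_1$. Then the degree of this term has the first coordinate at least $2$ and non-zero second coordinate, so it is not a root. Thus $\exp(d)$ is an automorphism.

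Each $\fu_{[i+1,i+3]}$ is the positive part of a $\mathbb Z$-grading of $L$ with degrees between $-2$ and $2$. Hence $x \mapsto \exp(\ad x)$ is a homomorphism on its Lazard group. This homomorphism is equivariant under $U_i(L)$, so it extends to the Lazard group of $\fu_{[i,i+3]}$. Suppose that a product $\exp(\ad x_i) \cdots \exp(\ad x_{i+3})$ is trivial. Take a linear form positive on these four rays and a non-zero homogeneous component $x_\beta$ of some $x_j$ on which the form is minimal. Applying the product to $h_\alpha$, we get $\langle \beta, \alpha^\vee \rangle x_\beta = 0$ for all short and long $\alpha$, a contradiction. So the homomorphism is injective.

Finally, for short or long $\alpha$ all $\alpha$-strings have at most three terms. The usual $\mathfrak{sl}_2$-calculation is then valid over $\mathbb Z[1/2]$, and it shows that the automorphism $\exp(-\ad f_\alpha) \exp(\ad e_\alpha) \exp(-\ad f_\alpha)$ maps $L_\beta$ onto $L_{s_\alpha(\beta)}$. So it is a Weyl element, and it is long if $\alpha$ is long.
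\end{proof}

We can now prove the main result.

\begin{theorem} \label{main}
Let $G$ be a group with an $8$-stable quadrangular grading. Suppose that the root subgroups are uniquely $6$-divisible and there is a long $0$-Weyl element. Then there are a $\mathsf{BC}_2$-graded Lie algebra $L$ with trivial center and isomorphisms $U_i \to U_i(L)$ that extend to isomorphisms $U_{[i,i+3]} \to U_{[i,i+3]}(L)$ for all $i$. These data are unique up to a unique isomorphism.
\end{theorem}
\begin{proof}
Let $L_0$ be the span of all derivations $D(x, y)$ from lemma \ref{derivation}. For every derivation $\Delta$ of $P$ we have
\begin{equation} \label{commutator}
[\Delta, D(x, y)] = D(\Delta x, y) + D(x, \Delta y),
\end{equation}
since both sides are derivations and they agree on $V_\ell$. In particular, $L_0$ is a Lie algebra. Extend the bracket to $L = L_0 \oplus P$ by $[x, y] = D(x, y)$ for opposite roots and by $[\Delta, z] = -[z, \Delta] = \Delta z$. This bracket is skew-symmetric, and we have to check the Jacobi identity for homogeneous elements $x$, $y$, $z$.

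If one of them lies in $L_0$, then use lemma \ref{derivation} and (\ref{commutator}). So let their degrees be roots $\alpha$, $\beta$, $\gamma$, and suppose first that $\alpha + \beta + \gamma \neq 0$. If no two of the roots are opposite, then lemma \ref{jacobi} applies. If $\alpha + \beta = 0$ and $\gamma \neq \pm \alpha$, then the identity is (\ref{inner}). If $\alpha + \beta = 0$ and $\gamma = \pm \alpha$, then it follows from the Jacobi identity in $\End(V_\ell)$.

Now let $\alpha + \beta + \gamma = 0$, so the Jacobi sum $J$ of $x$, $y$, $z$ lies in $L_0$. Take $u \in L_\delta$ for a root $\delta \notin \{\alpha, \beta, \gamma\}$. By the cases already proved,
\[
[[[x, y], z], u] = \bigl[ [\ad x, \ad y], \ad z \bigr] u,
\]
because the triples used here have the total degrees $\delta$ and $\delta - \gamma$. Summing over cyclic permutations, we get $J u = 0$. Up to the Weyl group the triple $(\alpha, \beta, \gamma)$ is one of
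\[
(\e_1 + \e_2, \e_1 - \e_2, -2 \e_1), \quad (\e_1, \e_2, -\e_1 - \e_2), \quad (\e_1, \e_1, -2 \e_1).
\]
In each case the spaces $L_\delta$ with $\delta \notin \{\alpha, \beta, \gamma\}$ generate $P$ by (\ref{span}) and its images under the Weyl group. So the derivation $J$ is zero, and $L$ is a Lie algebra.

For short roots the elements $e_\alpha$, $f_\alpha$ are provided by lemma \ref{short}. For $\alpha = 2 \e_1$ take the long components of $\log g$ and $-\log v$ for a long Weyl element $v g v'$ and use (\ref{inverse}). In both cases $h_\alpha$ acts in the required way on $V_\ell$, hence on $L$. The center of $L$ is trivial, since $L_0$ acts faithfully on $P$ and $x \mapsto \widehat x$ is injective. The required isomorphisms of groups are given by lemma \ref{exponential}.

Let $L'$ be another solution. By the Lazard correspondence we can identify the spaces $\fu_i$ of $L$ and $L'$ together with their brackets for non-opposite rays. The grading is determined by these brackets as in lemma \ref{grading}. The brackets $[L_{2 \e_1}, L_{-\e_1}]$ and their conjugates are determined by the action on $V_\ell$. Finally, $L'_0$ acts faithfully on $P$ because the center is trivial, and $[x, y] \in L'_0$ acts by the unique derivation extending $[\widehat x, \widehat y]$. So $L' = L$.
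\end{proof}

\section{Elementary subgroups} \label{sec-elementary}

Theorem \ref{main} describes the commutator relations. To describe the group itself, we need the following lemma, which does not use stability. Put $U^+ = U_{[0,3]}$ and $U^- = U_{[4,7]}$.

\begin{lemma} \label{intersection}
We have $U^- \cap H U^+ = 1$ and $U^+ \cap H U^- = 1$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $N = U^- \cap H U^+$. This subgroup is normalized by the elements $t, t' \in H$ from the proof of lemma \ref{grading}.

Let $u \in N \cap U_4$, so $u = h u_0 r$ with $h \in H$, $u_0 \in U_0$, $r \in U_{[1,3]}$. The Lie algebra $\fu_{[1,3]}$ is graded by the second coordinate. The elements $u$, $h$, $u_0$ preserve this grading, and $r$ acts trivially on the associated graded space. So $u$ acts as $h u_0$, and in particular it normalizes $U_1$. Then it centralizes $U_1$, and $u = 1$ by lemma \ref{basic}. The same argument with $\fu_{[0,2]}$ graded by the sum of the coordinates gives $N \cap U_7 = 1$. Since $t'$ centralizes $U_4$ and inverts $U_5$, the elements of $N \cap U_4 U_5$ have trivial $U_4$-components. Using $t$, we also see that the elements of $N \cap U_6 U_7$ have trivial $U_7$-components.

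Suppose that $N \neq 1$. If $\exp(y)$ lies in the center of $N$, then so do $\exp(y \pm t y)$ and $\exp(y \pm t' y)$. Hence $N$ contains an element $u = \exp(y) \neq 1$ such that $y$ is an eigenvector of both $t$ and $t'$. This means that $y$ lies in one of the spaces
\[
L_{-\e_1}, \quad L_{-\e_2}, \quad L_{-2 \e_1} \oplus L_{-2 \e_2}, \quad \fu_5 \oplus \fu_7,
\]
and we already know that $y \notin \fu_4 \cup \fu_7$. If the $\fu_6$-component of $y$ is non-zero, take an invertible $g \in U_3$. By lemma \ref{basic} the commutator $[g, u] \in N \cap U_4 U_5$ has a non-trivial $U_4$-component. If the $\fu_5$-component of $y$ is non-zero, take the middle factor $g$ of a long $0$-Weyl element. Then $[g, u] \in N \cap U_6 U_7$ has a non-trivial $U_7$-component. Both cases are impossible.
\end{proof}

\begin{theorem} \label{elementary}
In the setting of theorem \ref{main} suppose that the Gauss condition holds. Then the isomorphisms $U_i \to U_i(L)$ extend to an epimorphism $\Elem(G) \to \Elem(L)$, and its kernel is the center of $\Elem(G)$.
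\end{theorem}
\begin{proof}
Let $S$ be the \textit{Steinberg group}, i.e. the group generated by all $U_i$ subject to the relations that hold in the groups $U_{[i,i+3]}$. It maps onto $\Elem(G)$ and $\Elem(L)$, and both maps are injective on each $U_{[i,i+3]}$. Let $\widetilde H \leq S$ be the intersection of the normalizers of all $U_i$.

Suppose that the image in $G$ of some $s \in \langle U_0, U_4 \rangle \leq S$ is a $0$-Weyl element or lies in $H$. Then $s$ permutes the subgroups $U_j \leq S$ in the same way as its image does. For $j \neq 0, 4$ this holds because $s$ normalizes $U_{[1,3]}$ and $U_{[5,7]}$. For $j = 0$ we have $U_0 \leq \langle U_7, U_1, U_2 \rangle$, so $\up s{U_0}$ lies in $U_{[7,10]}$ or $U_{[2,5]}$, and these groups embed into $G$. The case $j = 4$ is similar. It follows that Weyl elements lift to $S$ and $\langle U_i, U_{i+4} \rangle \subseteq U_i U_{i+4} U_i \widetilde H$ in $S$.

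Now we use the rank reduction argument of Tavgen \cite{tavgen}. The set
\[
U^+ U^- U^+ \widetilde H = U_{[1,3]}\, U_{[5,7]}\, U_{[1,3]}\, \langle U_0, U_4 \rangle\, \widetilde H
\]
is stable under left multiplication by $\langle U_0, U_4 \rangle$ and, symmetrically, by $\langle U_3, U_7 \rangle$. These two subgroups generate $S$, so this set is the whole of $S$.

Let $k$ be an element of the kernel of either of the two maps. It is conjugate to a product $u^- u^+ h$ with $u^\pm \in U^\pm$ and $h \in \widetilde H$. Lemma \ref{intersection} applied in the target group gives $u^- = 1$ and then $u^+ = 1$. So $h$ has trivial image and centralizes all $U_i$. Thus both kernels are central. On the other hand, $\Elem(L)$ has trivial center, since an automorphism commuting with all $\exp(\ad x)$ fixes $P$. Hence $\Elem(L) = S / \Cent(S)$, and the claim follows.
\end{proof}

\section{Sharp quadrangles}

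Following \cite{mw-polygons}, we say that a quadrangular grading is \textit{sharp} if every non-trivial subgroup of $U_i$ normalized by $U_i$ and $H$ contains an invertible element. It is \textit{dagger-sharp} if the same holds with $H$ replaced by its subgroup $H^\dagger$ generated by the products of two Weyl elements with the same index. For example, the gradings of Moufang quadrangles are dagger-sharp, since all non-trivial root elements are invertible. They are $8$-stable if the root groups have more than $8$ elements.

\begin{lemma} \label{long-exists}
Every sharp quadrangular grading has a long Weyl element.
\end{lemma}
\begin{proof}
Suppose that all $C_i$ are trivial. Then all $U_i$ are abelian by lemma \ref{basic}. An element of $U_0$ fixes $u_1 \in U_1$ and multiplies $u_3 \in U_3$ by an element of $U_1 U_2$, so it fixes $[u_1, u_3]$. The same holds for $U_4$, so $[U_1, U_3] \leq C_2 = 1$. By symmetry every $U_i$ centralizes $U_{i \pm 2}$, i.e. $U_i = C_i = 1$, a contradiction.

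So we can assume that $C_0 \neq 1$. This subgroup is central in $U_0$ and normalized by $H$, hence there is a Weyl element $w = v g v'$ with $g \in C_0$. For $y \in U_2$ write $\up{v'}y = y z$ with $z \in U_3$. Then
\[
y\, \up gz = \up{v^{-1}}{(\up wy)} \in U_2 U_3.
\]
So the $U_1$-component $\up wz$ of $\up gz$ is trivial, and $z = 1$. Thus $v'$ centralizes $U_2$ and, similarly, $U_6$. Applying this to $w^{-1}$, we get the same for $v$.
\end{proof}

\begin{theorem} \label{sharp}
Let $G$ be a group with a sharp $8$-stable quadrangular grading and uniquely $6$-divisible root subgroups, e.g. the automorphism group of a sharp $9$-plump Tits quadrangle with such root groups. Then we have the following.
\begin{enumerate}
\item After a shift of indices the grading comes from a $\mathsf{BC}_2$-graded Lie algebra $L$ with trivial center, as in theorem \ref{main}. In the case of a Tits quadrangle also $\Elem(G) / \Cent(\Elem(G)) \cong \Elem(L)$.
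\item If the grading is dagger-sharp, then $L$ is simple. If, in addition, the centroid of $L$ has characteristic $0$ or at least $11$, then $L$ is one of the following:
\begin{itemize}
\item the factor-algebra of $[R, R]$ by its center, where $R$ is a simple associative algebra;
\item the factor-algebra of $[K, K]$ by its center, where $K$ is the Lie algebra of skew elements of a simple associative algebra with involution;
\item the Tits--Kantor--Koecher algebra of the Jordan algebra of a symmetric bilinear form;
\item a finite-dimensional algebra over its centroid of one of the types $\mathsf D_4$, $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from lemma \ref{long-exists} and theorems \ref{main}, \ref{elementary}.

Let the grading be dagger-sharp and $I \neq 0$ be an ideal of $L$. It is graded, because the elements $h_\alpha$ separate the degrees and the non-zero differences of their eigenvalues are invertible. It is not contained in $L_0$, since $L_0$ acts faithfully on $P$. So $I \cap \fu_j \neq 0$ for some $j$.

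A Weyl element of $G$ acts on $P$ as the corresponding product of exponentials in $\Elem(L)$. This is clear on $V_\ell$, and $V_\ell$ generates $P$. Hence $I \cap P$ is invariant under all Weyl elements, and the subgroup $\exp(I \cap \fu_j)$ is normalized by $U_j$ and $H^\dagger$. So it contains an invertible element $\exp(x)$. By lemma \ref{basic} the $\fu_{j+1}$-components of $(\exp(\ad x) - 1) \fu_{j+3} \subseteq I$ exhaust $\fu_{j+1}$. Then $I$ contains $\fu_{j+1}$, and in particular the logarithm of an invertible element of $U_{j+1}$. Repeating the argument, we see that $I$ contains all $\fu_i$, i.e. $I = L$.

So $L$ is a simple Lie algebra over its centroid. The first coordinate gives a non-trivial $\mathbb Z$-grading of $L$ with degrees between $-2$ and $2$. By Zelmanov's theorem \cite[theorem 1]{zelmanov}, a simple Lie algebra with a non-trivial $\mathbb Z$-grading with degrees between $-n$ and $n$ belongs to the above list if the characteristic is $0$ or at least $4 n + 1$. It remains to take $n = 2$.
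\end{proof}

The characteristics $5$ and $7$ are excluded only from the explicit list. If $L$ is finite-dimensional over its centroid, then they cause no exceptions: every finite-dimensional central simple $5$-graded Lie algebra in characteristic not $2$ or $3$ is of Chevalley type by \cite{stavrova}.

\begin{thebibliography}{99}

\bibitem{abg}
B.~Allison, G.~Benkart, and Y.~Gao.
Lie algebras graded by the root systems $\mathrm{BC}_r$, $r \geq 2$.
\textit{Mem. Amer. Math. Soc.}, 158(751), 2002.

\bibitem{dm-smet}
T.~De Medts and M.~Smet.
Lie algebras graded by the root system $AG_2$.
arXiv:2611.12536, 2026.

\bibitem{dm-wiedemann}
T.~De Medts and T.~Wiedemann.
From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras.
arXiv:2602.06147, 2026.

\bibitem{faulkner}
J.~R. Faulkner.
Barbilian planes.
\textit{Geom. Dedicata}, 30:125--181, 1989.

\bibitem{lazard}
M.~Lazard.
Sur les groupes nilpotents et les anneaux de Lie.
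\textit{Ann. Sci. \'Ecole Norm. Sup.}, 71:101--190, 1954.

\bibitem{mw-graded}
B.~M\"uhlherr and R.~M. Weiss.
Root graded groups of rank $2$.
\textit{J. Comb. Algebra}, 3(2):189--214, 2019.

\bibitem{mw-triangles}
B.~M\"uhlherr and R.~M. Weiss.
Tits triangles.
\textit{Canad. Math. Bull.}, 62(3):583--601, 2019.

\bibitem{mw-exceptional}
B.~M\"uhlherr and R.~M. Weiss.
The exceptional Tits quadrangles.
\textit{Transform. Groups}, 25, 2020.

\bibitem{mw-orthogonal}
B.~M\"uhlherr and R.~M. Weiss.
Orthogonal Tits quadrangles.
\textit{New Zealand J. Math.}, 52, 2021.

\bibitem{mw-polygons}
B.~M\"uhlherr and R.~M. Weiss.
Tits polygons.
\textit{Mem. Amer. Math. Soc.}, 275(1352), 2022.

\bibitem{stavrova}
A.~Stavrova.
$5$-graded simple Lie algebras, structurable algebras, and Kantor pairs.
arXiv:1712.05288.

\bibitem{tavgen}
O.~I. Tavgen.
Bounded generation of Chevalley groups over rings of algebraic $S$-integers.
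\textit{Math. USSR-Izv.}, 36(1):101--128, 1991.

\bibitem{tits-weiss}
J.~Tits and R.~M. Weiss.
\textit{Moufang polygons}.
Springer, 2002.

\bibitem{root-graded}
E.~Voronetsky.
Root graded groups revisited.
arXiv:2406.03558, 2024.

\bibitem{weyl}
E.~Voronetsky.
Weyl elements in isotropic reductive groups.
arXiv:2601.14419, 2026.

\bibitem{wiedemann}
T.~Wiedemann.
Root graded groups.
arXiv:2404.02042, 2024.

\bibitem{zelmanov}
E.~I. Zelmanov.
Lie algebras with a finite gradation.
\textit{Math. USSR-Sb.}, 52(2):347--385, 1985.

\end{thebibliography}

\end{document}
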